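\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\La}{\Lambda}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{The Critical Magnetic Field of Ferromagnetic Ising Models on General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the ferromagnetic Ising model in a constant field $h\ne0$ on an infinite graph of bounded degree. We show that at every temperature a single critical field $h_c$ separates phase coexistence from uniqueness, and that $h_c>0$ only if the graph has a nonamenable subgraph. On quasi-transitive graphs the influence of the boundary decays exponentially for all $|h|>h_c$. If the graph is also unimodular, as every Cayley graph is, and $h_c>0$, there is still coexistence at $|h|=h_c$, so the minus phase ends with a jump.
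\end{abstract}

\section{Introduction}
\label{sec:1}

On $\mathbb Z^d$ an arbitrarily weak magnetic field removes the phase transition of the Ising ferromagnet, while on a regular tree the transition survives up to a positive critical field. Our aim is to find the shape of the phase diagram on graphs where no exact computation is available.

Let $G=(V,E)$ be an infinite connected graph with degrees at most $\Delta$. For a finite $\La\subset V$, a configuration $\s\in\{-1,1\}^\La$ and a boundary condition $w$, the hamiltonian is
\begin{equation}
\label{ham}
H^w_\La(\s)=-J\sum_{xy\in E:\ x,y\in\La}\s_x\s_y-h\sum_{x\in\La}\s_x-J\sum_{xy\in E:\ x\in\La,\ y\notin\La}\s_xw_y .
\end{equation}
The inverse temperature is absorbed in $J>0$ and $h\in\mathbb R$. We write $\mu^+_{\La,h}$, $\mu^-_{\La,h}$, $\mu^f_{\La,h}$ for the Gibbs measures with $w\equiv1$, $w\equiv-1$, $w\equiv0$, and $\mu^\pm_h$ for the limits of the first two as $\La\uparrow V$. If $B(x,R)$ is the ball in the graph distance, the influence of the boundary is measured by
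\[
D_R(x,h)=\mu^+_{B(x,R),h}(\s_x)-\mu^-_{B(x,R),h}(\s_x),
\]
which decreases to $D(x,h)=\mu^+_h(\s_x)-\mu^-_h(\s_x)$. The DLR measure is unique iff $D(x,h)=0$ for all $x$. Otherwise we speak of coexistence.

For $G=\mathbb Z^d$ and $h\neq0$, uniqueness follows from the Lee--Yang theorem \cite{LM}, and $D_R$ decays exponentially, see \cite{SS} for $d=2$ and \cite{CD,Ott} for all $d$. On a regular tree an explicit recursion shows that at low temperature there is coexistence exactly when $|h|\le h_c(J)$, see Chapter 12 of \cite{G}.

The difference is due to isoperimetry. The Cheeger constant of a graph is the infimum, over finite non empty sets $A$, of the number of edges leaving $A$ divided by $|A|$. The graph is nonamenable if this constant is positive. Jonasson and Steif \cite{JS} proved that a nonamenable graph of bounded degree has coexistence for some $J$ and some $h\ne0$. They also proved that this never happens on an amenable graph which is quasi-transitive, i.e.\ has finitely many orbits of sites under its automorphisms. Diluted graphs are treated in \cite{HSS}, and \cite{L} is a survey. Schonmann and Tanaka \cite{ST} found that for $h\ne0$ coexistence need not be monotone in the temperature. Ding, Song and Sun \cite{DSS} showed that the influence of the boundary is largest at zero field, but need not be monotone along a ray of inhomogeneous fields.

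These results leave the main features of the phase diagram open. To our knowledge it was not known, even for Cayley graphs, whether the fields with coexistence form an interval, what happens at the end of that interval, or whether uniqueness comes with exponential decay. We answer these questions at all temperatures. On every $G$ there is a critical field $h_c(J)$, locally Lipschitz in $J$ (Theorem \ref{thm:hc}), and it can be positive only if $G$ has a nonamenable subgraph (Theorem \ref{thm:geo}). On quasi-transitive graphs $D_R$ decays exponentially for every $|h|>h_c$ (Theorem \ref{thm:exp}). If $G$ is also unimodular and $h_c>0$, there is coexistence at $h_c$ (Theorem \ref{thm:jump}). Every Cayley graph therefore obeys the same alternative as the regular tree: in a non zero field, either $|h|\le h_c$ and there is coexistence, or the boundary is forgotten exponentially fast.

The proofs study the Fortuin--Kasteleyn clusters of minus spins. We reverse a piece of such a cluster and compare the gain from the field with the number of bonds that hold the piece in place. A comparison of this kind, applied to the minus spins attached to the boundary, gives uniqueness at low temperature on $\mathbb Z^d$ in \cite{BMPZ,BCCP}. Here it shows that an infinite minus cluster has a nonamenable core. Exponential decay then comes from a differential inequality in $h$, and the jump from a lower bound on the density of the core.

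\section{Existence of the critical field}
\label{sec:2}

Our first result needs no symmetry of $G$.

\begin{theorem}
\label{thm:hc}
For every $J>0$ there is $h_c(J)\in[0,\infty)$ such that there is coexistence if $0<|h|<h_c(J)$ and uniqueness if $|h|>h_c(J)$. The function $J\mapsto h_c(J)$ is locally Lipschitz on $(0,\infty)$.
\end{theorem}

We identify coexistence with a percolation event for one copy of the system, which is monotone in $h$. A criterion with two copies, valid for arbitrary fields, can be found in \cite{CMR}. For the FKG and Griffiths inequalities and the Lee--Yang theorem we refer to Chapter 3 of \cite{FV}. By symmetry we take $h>0$ from now on. We often use $|B(x,R)|\le\Delta^{R+1}$, and we put
\[
p=1-e^{-2J},\qquad \kappa=\frac p{1-p}=e^{2J}-1 .
\]

\begin{definition}
\label{def:open}
Let $\La$ be finite or $\La=V$. Under $\PP_{\La,h}$ the spins have law $\mu^-_{\La,h}$ (law $\mu^-_h$ if $\La=V$) and equal $-1$ outside $\La$. The variables $\xi_e$, $e\in E$, are i.i.d.\ Bernoulli of parameter $p$, independent of the spins. An edge $e=xy$ is \emph{open} if $\xi_e=1$ and $\s_x=\s_y=-1$. For finite $\La$, $C_\La$ is the set of sites of $\La$ joined to $V\setminus\La$ by an open path. We set
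\[
\theta_R(x,h)=\PP_{B(x,R),h}\big[x\in C_{B(x,R)}\big],\qquad
\theta(x,h)=\PP_{V,h}\big[x\text{ is in an infinite open cluster}\big].
\]
\end{definition}

An increasing function of the set of open edges is decreasing in $\s$ and increasing in $\xi$. By FKG such functions are positively correlated, and their expectations are non increasing in $h$ and in $\La$. It follows that
\begin{equation}
\label{mono}
\PP_{\La,h}[x\in C_\La]\le\theta_R(x,h)\quad\text{if }B(x,R)\subset\La,
\qquad\qquad \theta_R(x,h)\downarrow\theta(x,h).
\end{equation}
For the limit, note that $\theta\le\theta_R$, and that for $r\le R$ the probability $\theta_R$ is at most that of an open path from $x$ leaving $B(x,r)$. Then let $R\to\infty$ and $r\to\infty$, in this order.

Let $\La$ be finite and let $E_\La$ be the set of edges with an end in $\La$. For $e=xy\in E_\La$ put $\omega_e=\xi_e\one_{\s_x=\s_y}$. The pair $(\s,\omega)$ has the Edwards--Sokal law \cite{ES}, with weights
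\begin{equation}
\label{ES}
\prod_{x\in\La}e^{h\s_x}\prod_{e=xy\in E_\La}\Big((1-p)\one_{\omega_e=0}+p\,\one_{\omega_e=1}\one_{\s_x=\s_y}\Big).
\end{equation}
The set $C_\La$ consists of the sites of $\La$ which are $\omega$-connected to $V\setminus\La$. Given $C_\La$, we have $\omega_e=0$ on all edges leaving $\La\setminus C_\La$, so the spins in that set have the free Gibbs measure. With $m_A(x)=\mu^f_{A,h}(\s_x)$ for $x\in A$ and $m_A(x)=0$ for $x\notin A$, this gives
\begin{equation}
\label{cond}
\EE_{\La,h}[\s_x\mid C_\La]=-\one_{x\in C_\La}+m_{\La\setminus C_\La}(x),\qquad x\in\La .
\end{equation}
By the Griffiths inequalities $m_A(x)$ is non negative, non decreasing in $A$, and at most $\mu^+_{\La,h}(\s_x)$ if $A\subset\La$.

The next lemma is a standard consequence of the Lee--Yang theorem, in the manner of \cite{PL}.

\begin{lemma}
\label{lem:LY}
For all $x\in V$ and $r\ge1$ we have $\mu^+_{B(x,r),h}(\s_x)-m_{B(x,r)}(x)\le4e^{-2hr}$.
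\end{lemma}

\noindent{\bf Proof.}
Let $\La=B(x,r)$. For $S\subset\La$ let $n^f(S)$ be the number of edges from $S$ to $\La\setminus S$, and $n^+(S)$ the number of edges from $S$ to $V\setminus S$. For $b\in\{f,+\}$ write
\[
Z^b=\sum_{S\subset\La}e^{-2Jn^b(S)}\prod_{y\in S}z_y=Z^b_0+z_xZ^b_1,
\]
where $Z_0^b,Z_1^b$ do not depend on $z_x$. By the Lee--Yang theorem $Z^f\ne0$ when all $|z_y|<1$. The same holds for $Z^+$, which is obtained from $Z^f$ by multiplying the $z_y$ by factors in $(0,1]$. Hence $Z_0^b\ne0$ and $|Z_1^b/Z_0^b|\le1$ in this domain. Setting all $z_y=z$, the function $g^b(z)=zZ_1^b/Z_0^b$ is analytic and bounded by $1$ in the unit disc. At $z=e^{-2h}$ it is positive, and $\mu^b_{\La,h}(\s_x)=(1-g^b)/(1+g^b)$.

Now $g^b/(1+g^b)$ is $z_x\partial_{z_x}\log Z^b$ evaluated at $z_y\equiv z$. In the power series of $\log Z^b$, the coefficient of a monomial with support $T$ depends only on $n^b(S)$ for $S\subset T$. It vanishes unless $T$ is connected, because $Z^b$ with the variables outside $T$ set to zero factorizes over the components of $T$. A connected set containing $x$ with at most $r$ sites lies in $B(x,r-1)$, where $n^f=n^+$. Therefore $g^f-g^+=O(z^{r+1})$, and the Schwarz lemma gives $|g^f-g^+|\le2|z|^{r+1}$. At $z=e^{-2h}$ the two magnetizations differ by at most $2|g^f-g^+|$. \qed

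\begin{lemma}
\label{lem:crit}
For $1\le r\le R$,
\begin{equation}
\label{sandwich}
\theta_R(x,h)\le D_R(x,h)\le4e^{-2hr}+2\sum_{y\in B(x,r)}\theta_{R-r}(y,h).
\end{equation}
In particular $\theta(x,h)\le D(x,h)$, and the DLR measure is unique iff $\theta(x,h)=0$ for all $x$.
\end{lemma}

\noindent{\bf Proof.}
Let $\La=B(x,R)$. By \eqref{cond}, $\mu^-_{\La,h}(\s_x)\le-\theta_R(x,h)+\mu^+_{\La,h}(\s_x)$, which is the first inequality. If $C_\La$ misses $B(x,r)$, the right hand side of \eqref{cond} is at least $m_{B(x,r)}(x)$. Hence
\[
\mu^-_{\La,h}(\s_x)\ge m_{B(x,r)}(x)-2\,\PP_{\La,h}\big[C_\La\cap B(x,r)\ne\emptyset\big].
\]
Since $\mu^+_{\La,h}(\s_x)\le\mu^+_{B(x,r),h}(\s_x)$, the second inequality follows from Lemma \ref{lem:LY} and \eqref{mono}. For the last statement let $R\to\infty$ and then $r\to\infty$. \qed

\medskip

\noindent{\bf Proof of Theorem \ref{thm:hc}.}
Each $\theta(x,h)$ is non increasing in $h$, so by Lemma \ref{lem:crit} uniqueness at $h>0$ implies uniqueness at all larger fields. A given path with $n$ sites is all minus with probability at most $(1+e^{2h-2J\Delta})^{-n}$, so $\theta\equiv0$ for large $h$. We let $h_c(J)$ be the infimum of the positive fields with uniqueness.

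For the Lipschitz property we compare derivatives, as in \cite{AG}. Let $\La=B(x,R)$, $Y=\{x\in C_\La\}$ and $c_y=-\Cov(\one_Y,\s_y)\ge0$. Then $\partial_h\theta_R=-\sum_{y\in\La}c_y$, and by Russo's formula for the variables $\xi_e$,
\begin{equation}
\label{dJ}
\partial_J\theta_R=\sum_{yz\in E_\La}\Cov(\one_Y,\s_y\s_z)+\frac2\kappa\sum_{e\in E_\La}\PP_{\La,h}[e\text{ is open and pivotal for }Y].
\end{equation}
The functions $\s_y+\s_z\pm\s_y\s_z$ are non decreasing, so $|\Cov(\one_Y,\s_y\s_z)|\le c_y+c_z$. The first sum is therefore at most $\Delta\sum c_y$ in absolute value.

Let $\pi_y$ be the probability that $Y$ occurs, $\s_y=-1$, and $Y$ fails when $\s_y$ is reversed. The second sum in \eqref{dJ} is at most $\Delta\sum_{y\in\La}\pi_y$. The law of the other spins given $\s_y=1$ dominates their law given $\s_y=-1$. Dropping the subscripts, we get
\[
c_y=2\,\PP[\s_y=1]\,\PP[\s_y=-1]\Big(\PP[Y\mid\s_y=-1]-\PP[Y\mid\s_y=1]\Big)
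\ge2\,\PP[\s_y=1]\,\pi_y\ge\frac{2\pi_y}{1+e^{2J\Delta}} .
\]
Altogether $|\partial_J\theta_R|\le-L(J)\,\partial_h\theta_R$ with $L(J)=\Delta+\Delta(1+e^{2J\Delta})/\kappa$.

Let $L$ be the maximum of $L(\cdot)$ between $J$ and $J'$. Then $\theta_R$ does not increase along the segment from $(J,h)$ to $(J',h+L|J-J'|)$. Letting $R\to\infty$ and using Lemma \ref{lem:crit}, we find $h_c(J')\le h_c(J)+L|J-J'|$. The roles of $J$ and $J'$ can be exchanged. \qed

\section{Isoperimetry of the minus clusters}
\label{sec:3}

The estimates of this section are used in the next two. They also give a converse to the theorem of Jonasson and Steif. Define
\begin{equation}
\label{eps}
\eps(h)=\frac{h}{2\log(1+2\Delta\kappa/h)},
\end{equation}
a positive, continuous and increasing function of $h>0$.

\begin{theorem}
\label{thm:geo}
If there is coexistence at $h>0$, then $G$ has a subgraph with Cheeger constant at least $\eps(h)$. Consequently $G$ has no nonamenable subgraph if and only if, on every infinite connected subgraph of $G$, the DLR measure is unique for all $J>0$ and $h\ne0$.
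\end{theorem}

We call $A\subset V$ \emph{open-connected} if the open edges with both ends in $A$ connect it. We write $b(A)$ for the number of open edges with exactly one end in $A$. The counting in the next proof is like that used for Bernoulli percolation in Pete's appendix to \cite{CP}.

\begin{lemma}
\label{lem:flip}
Let $\La$ be finite or $\La=V$, and let $x\in\La$, $n\ge2$. Under $\PP_{\La,h}$, the probability that there is an open-connected $A\subset\La$ with $x\in A$, $|A|=n$ and $b(A)\le\eps(h)n$ is at most $e^{-hn}$.
\end{lemma}

\noindent{\bf Proof.}
The event is local, so it is enough to consider finite $\La$. For each $(\s,\omega)$ in the event choose one such $A$. All its spins are $-1$. Hence the edges leaving $A$ with $\omega_e=1$ are exactly the open ones; call their set $\Gamma$. Set $\omega_e=0$ on $\Gamma$ and reverse the spins in $A$. By \eqref{ES}, the weight of the old configuration is $e^{-2hn}\kappa^{|\Gamma|}$ times that of the new one.

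In the new configuration $A$ is the $\omega$-cluster of $x$. The old one is thus determined by the new one together with $\Gamma$, which is a subset of the at most $\Delta n$ edges leaving $A$. With $\eps=\eps(h)$ and any $s\in(0,1)$, the probability is at most
\[
e^{-2hn}\sum_{k\le\eps n}\binom{\Delta n}k\kappa^k\le e^{-2hn}s^{-\eps n}(1+s\kappa)^{\Delta n}.
\]
For $s=h/(h+2\Delta\kappa)$ we have $s^{-\eps}=e^{h/2}$ and $(1+s\kappa)^\Delta\le e^{h/2}$. \qed

\medskip

We now remove the pieces which are held by few edges. The construction is the decomposition into islands and ocean due to Vir\'ag \cite{V}, and we include the short proof.

\begin{definition}
\label{def:core}
Fix $\La$, $\eps>0$ and the open edges. For finite $A\subset\La$ let $\psi(A)=\eps|A|-b(A)$. We call $A$ \emph{loose} if $\psi(A)>\psi(A')$ for every proper subset $A'$ of $A$. The union of all loose sets is denoted by $I$, and $K=\La\setminus I$ is the \emph{core}.
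\end{definition}

\begin{lemma}
\label{lem:core}
{\rm(a)} For every finite $A\subset K$ there are at least $\eps|A|$ open edges from $A$ to $V\setminus(A\cup I)$.

{\rm(b)} Every finite open-connected non empty subset of $I$ is contained in a finite open-connected $A\subset\La$ with $b(A)\le\eps|A|$.
\end{lemma}

\noindent{\bf Proof.}
We have $\psi(S\cup A)+\psi(S\cap A)\ge\psi(S)+\psi(A)$ for all finite $S,A\subset\La$. If $A$ is loose, it follows that $\psi(S\cup A)\ge\psi(S)$, with strict inequality unless $A\subset S$. Let $A,A'$ be loose and let $S$ be a proper subset of $A\cup A'$. Then $\psi(S)\le\psi(S\cup A)\le\psi(A\cup A')$, and the two inequalities cannot both be equalities. So finite unions of loose sets are loose, and every finite subset of $I$ lies in a loose set.

(a) Choose a loose $T$ containing all the neighbors of $A$ in $I$. Let $T'$ be a smallest maximizer of $\psi$ among the subsets of $T\cup A$. It is loose, so it misses $A$ and lies in $T$. Hence $\psi(T\cup A)\le\psi(T')\le\psi(T)$. If $j$ is the number of open edges from $A$ to $I$, then $\psi(T\cup A)=\psi(T)+\eps|A|-b(A)+2j$. Therefore $b(A)-j\ge\eps|A|$.

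(b) Choose a loose $T$ containing the given set, and let $A$ be the open-connected component of $T$ which contains that set. Then $\psi(A)=\psi(T)-\psi(T\setminus A)>0$. \qed

\medskip

Since $\eps(\cdot)$ is increasing, Lemma \ref{lem:flip} and Lemma \ref{lem:core}(b) give the following.

\begin{corollary}
\label{cor:islands}
Let $0<h_0\le h$ and define $I$ with $\eps=\eps(h_0)$. For $\La$ finite or $\La=V$, $x\in\La$ and $\ell\ge2$,
\[
\PP_{\La,h}\big[x\text{ lies in an open-connected subset of $I$ with $\ell$ sites}\big]\le\frac{e^{-h_0\ell}}{1-e^{-h_0}} .
\]
\end{corollary}

\noindent{\bf Proof of Theorem \ref{thm:geo}.}
Take $\La=V$ and $\eps=\eps(h)$. By Lemma \ref{lem:crit} there is an infinite open cluster with positive probability. By Corollary \ref{cor:islands}, almost surely no such cluster is contained in $I$. So $K\ne\emptyset$ with positive probability. By Lemma \ref{lem:core}(a) the graph formed by $K$ and the open edges inside it has Cheeger constant at least $\eps(h)$.

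This proves the first statement. Applied to subgraphs of $G$, it also proves the ``only if'' part of the second. Conversely, a connected component of a nonamenable subgraph is infinite and nonamenable, so by \cite{JS} it has coexistence for some $J$ and some $h\ne0$. \qed

\section{Exponential decay above the critical field}
\label{sec:4}

We turn to the uniqueness region.

\begin{theorem}
\label{thm:exp}
Let $h_0>0$ and suppose that $\sup_xD_R(x,h_0)\to0$ as $R\to\infty$. Then for every $h>h_0$ there are $c_1,c_2>0$ such that
\begin{equation}
\label{decay}
D_R(x,h)\le c_1e^{-c_2R}\qquad\text{for all $x\in V$ and $R\ge1$.}
\end{equation}
In particular, if $G$ is quasi-transitive, \eqref{decay} holds for every $h>h_c(J)$.
\end{theorem}

By \cite{JS} the theorem covers all $h\ne0$ on every amenable quasi-transitive graph. By monotone coupling, \eqref{decay} also bounds the total variation distance between any two boundary conditions on a set far from the boundary.

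On a graph of exponential growth a small influence at one scale does not propagate by a union bound, because it need not beat the volume of the ball. We use the core instead. A site of the core has exponentially many sites of $C_\La$ around it, while the expected number is small. The next lemma shows that a slight increase of the field makes such an excess very unlikely.

\begin{lemma}
\label{lem:diff}
Let $B\subset\La$ be finite sets and suppose that $Y=\{|C_\La\cap B|\ge\lambda\}$ has positive probability. Then
\[
-\frac{d}{dh}\log\PP_{\La,h}[Y]\ge\lambda-\sum_{y\in B}\PP_{\La,h}[y\in C_\La].
\]
\end{lemma}

\noindent{\bf Proof.}
We have $\frac d{dh}\PP_{\La,h}[Y]=\sum_{y\in\La}\Cov(\one_Y,\s_y)$. Since $Y$ is determined by $C_\La$, we can replace $\s_y$ by the right hand side of \eqref{cond}. The event $Y$ is increasing in the open edges and $m_{\La\setminus C_\La}(y)$ is non increasing, so their covariance is not positive. Also $\Cov(\one_Y,\one_{y\in C_\La})\ge0$ for every $y$. Therefore
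\[
-\frac d{dh}\PP_{\La,h}[Y]\ge\Cov\big(\one_Y,|C_\La\cap B|\big)\ge\PP_{\La,h}[Y]\Big(\lambda-\EE_{\La,h}|C_\La\cap B|\Big).\qquad\qed
\]

\medskip

Put $\Theta_R(h)=\sup_x\theta_R(x,h)$, $\eps=\eps(h_0)$ and $a=1+\eps/\Delta$.

\begin{lemma}
\label{lem:step}
Let $h_0\le h'<h''$, $r\ge1$ and $\ell\ge2$. If $\Theta_R(h')\le\Delta^{-r-1}$, then
\begin{equation}
\label{step}
\Theta_{R+r+\ell}(h'')\le\frac{e^{-h_0\ell}}{1-e^{-h_0}}+\Delta^{\ell+1}e^{-(h''-h')(a^r-1)} .
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
Let $\La=B(x,R+r+\ell)$ and suppose $x\in C_\La$. Consider the first $\ell$ sites of an open self-avoiding path from $x$ to $V\setminus\La$. By Corollary \ref{cor:islands}, the case where they all lie in $I$ contributes at most the first term in \eqref{step}. Otherwise there is a site $y\in K\cap C_\La\cap B(x,\ell)$.

Let $A_k$ be the set of sites reached from $y$ by open paths in $K$ of length at most $k$. For $k<r$ all neighbors of $A_k$ lie in $B(y,r)\subset\La$. So the edges given by Lemma \ref{lem:core}(a) end in $K\setminus A_k$, and $|A_{k+1}|\ge a|A_k|$. As $A_r\subset C_\La\cap B(y,r)$, the event
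\[
Y_y=\big\{|C_\La\cap B(y,r)|\ge a^r\big\}
\]
occurs.

Every $z\in B(y,r)$ satisfies $B(z,R)\subset\La$. By \eqref{mono} and the hypothesis, the sum over these $z$ of $\PP_{\La,h}[z\in C_\La]$ is at most $1$ for all $h\ge h'$. Integrating Lemma \ref{lem:diff} from $h'$ to $h''$ gives $\PP_{\La,h''}[Y_y]\le e^{-(h''-h')(a^r-1)}$. It remains to sum over $y\in B(x,\ell)$. \qed

\medskip

\noindent{\bf Proof of Theorem \ref{thm:exp}.}
Let $\delta=h-h_0$ and fix an integer $N$ with $h_0N\ge3\log\Delta$. Since $a>1$, there is an integer $r_0\ge2$ such that for all $r\ge r_0$
\begin{equation}
\label{r0}
\frac{e^{-h_0Nr}}{1-e^{-h_0}}+\Delta^{Nr+1}\exp\Big\{-\frac{\delta(a^r-1)}{2r}\Big\}\le\Delta^{-2r-1}.
\end{equation}
By the hypothesis and \eqref{sandwich} there is $R_0$ with $\Theta_{R_0}(h_0)\le\Delta^{-r_0-1}$. For $k\ge0$ define
\[
h_k=h-2^{-k}\delta,\qquad r_k=2^kr_0,\qquad R_{k+1}=R_k+(N+1)r_k .
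\]
We claim that $\Theta_{R_k}(h_k)\le\Delta^{-r_k-1}$ for all $k$. This holds for $k=0$. If it holds for $k$, apply Lemma \ref{lem:step} with $r=r_k$, $\ell=Nr_k$, $h'=h_k$ and $h''=h_{k+1}$. As $h_{k+1}-h_k\ge\delta/(2r_k)$, the claim for $k+1$ follows from \eqref{r0}.

If $R_k\le R<R_{k+1}$, then $R-R_0\le(2N+2)r_k$. Since $\Theta_R(h)$ is non increasing in $R$ and in $h$,
\[
\Theta_R(h)\le\Delta^{-(R-R_0)/(2N+2)},
\]
and this is trivially true for $R<R_0$. Now use \eqref{sandwich} with $r=\lceil R/(4N+6)\rceil$. The first term is at most $4e^{-hR/(2N+3)}$. The second is at most $2\Delta^{r+1}\Theta_{R-r}(h)$, which is bounded by a constant times $\Delta^{-R/(4N+4)}$. This proves \eqref{decay}.

If $G$ is quasi-transitive and $h>h_c(J)$, take $h_0\in(h_c(J),h)$. Then $D_R(x,h_0)\to0$ for each $x$. The convergence is uniform because there are finitely many orbits. \qed

\section{Coexistence at the critical field}
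\label{sec:5}

A quasi-transitive graph is unimodular if its automorphism group is. This is the case for all Cayley graphs. We only need the resulting mass transport principle, see Section 8.2 of \cite{LP}. If $o_1,\dots,o_k$ represent the orbits, there are weights $w_i>0$ such that, with $\langle g\rangle=\sum_iw_ig(o_i)$,
\begin{equation}
\label{mtp}
\Big\langle\sum_{y\in V}f(\cdot,y)\Big\rangle=\Big\langle\sum_{y\in V}f(y,\cdot)\Big\rangle
\end{equation}
for every $f:V\times V\to[0,\infty]$ invariant under the diagonal action of the automorphisms.

\begin{theorem}
\label{thm:jump}
Let $G$ be quasi-transitive and unimodular. If there is coexistence at $h>0$, then
\begin{equation}
\label{gap}
\max_xD(x,h)\ge\max_x\theta(x,h)\ge e^{-2\Delta^2/\eps(h)^2}.
\end{equation}
If $h_c(J)>0$, there is coexistence at $h=h_c(J)$.
\end{theorem}

For $h>h_c>0$ we have $\mu^-_h(\s_x)=\mu^+_h(\s_x)\ge\mu^+_{h_c}(\s_x)$. So the theorem says that, at some site, the minus magnetization jumps at $h_c$ by at least the right hand side of \eqref{gap}.

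\begin{definition}
A random subgraph of $G$ is a \emph{factor of i.i.d.} if it is a measurable function of i.i.d.\ labels on the sites, with a non atomic law, and this function commutes almost surely with each automorphism of $G$.
\end{definition}

\begin{lemma}
\label{lem:fiid}
Under $\PP_{V,h}$ the open edges can be realized as a factor of i.i.d. The same is then true of the core together with the open edges inside it.
\end{lemma}

\noindent{\bf Proof.}
We use monotone coupling from the past, as in \cite{BS}. From the label of each site $x$ extract independently a rate one Poisson process on $(-\infty,0]$ with uniform marks, and uniform variables $U_x^0,\dots,U_x^\Delta$.

For finite $\La$ and $T\in\mathbb N$, start from all minus at time $-T$. At each Poisson time of a site in $\La$, set its spin to $+1$ if the mark is below the conditional probability of $+1$ given the neighbors, and to $-1$ otherwise. The configuration at time $0$ is non decreasing in $\La$ and in $T$, and its law tends to $\mu^-_{\La,h}$ as $T\to\infty$. Its supremum over $\La$ and $T$ therefore has law $\mu^-_h$, and it commutes with the automorphisms.

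For an edge $xy$ with $U_x^0>U_y^0$ put $\xi_{xy}=\one_{U_x^j\le p}$, where $j\ge1$ is the rank of $U_y^0$ among the values of $U^0$ at the neighbors of $x$. Different edges use different variables, so the $\xi_e$ are i.i.d.\ and independent of the spins. Finally the core is an equivariant function of the open edges. \qed

\medskip

The next lemma says that a nonamenable factor of i.i.d.\ cannot be sparse. Results of this type are due to Cs\'oka, Mester and Pete \cite{CMP} for trees and to Fr\k{a}czyk \cite{F} for exact groups. As in \cite{F}, which builds on \cite{CHV}, we record where in the graph the information about a rare event is found. We do this with the F\"ollmer drift \cite{Fo}, which gives an explicit bound on every unimodular graph.

\begin{lemma}
\label{lem:sparse}
Let $G$ be quasi-transitive and unimodular, and let $K$ be a factor of i.i.d.\ subgraph which is non empty with positive probability. Suppose that almost surely every finite set $A$ of sites of $K$ has at least $\eps|A|$ edges of $K$ leaving it. Then $\max_x\PP[x\in K]\ge e^{-2\Delta^2/\eps^2}$.
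\end{lemma}

\noindent{\bf Proof.}
We may take the labels to be $W_v(1)$, where $W_v$, $v\in V$, are independent Brownian motions on $[0,1]$ with filtration $\mathcal F_t$. For $U\in\mathcal F_1$, It\^o's representation theorem gives
\[
M^U_t:=\PP[U\mid\mathcal F_t]=\PP[U]+\sum_{v\in V}\int_0^t\Phi^U(s,v)\,dW_v(s).
\]
The adapted process $\Phi^U$ takes values in $\ell^2(V)$, is square integrable, and is unique up to null sets. Put $F^U=\Phi^U/M^U$ where $M^U>0$, and $F^U=0$ elsewhere.

\medskip

\emph{Step 1.} We show that if $U'\subset U$ and $\PP[U']>0$, then
\begin{equation}
\label{follmer}
\EE\Big[\one_{U'}\int_0^1\|F^{U'}(t,\cdot)-F^U(t,\cdot)\|^2\,dt\Big]=2\,\PP[U']\log\frac{\PP[U]}{\PP[U']},
\end{equation}
the norm being that of $\ell^2(V)$. Let $\varphi(u,u')=u'\log(u'/u)$ and $n>1/\PP[U']$. Let $\tau_n$ be the first time at which $M^{U'}=1/n$, or $1$ if there is no such time. Up to $\tau_n$ we have $1/n\le M^{U'}\le M^U\le1$, so $\varphi$ has bounded derivatives there. It\^o's formula gives
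\[
\EE\,\varphi(M^U_{\tau_n},M^{U'}_{\tau_n})-\varphi(\PP[U],\PP[U'])=\frac12\,\EE\int_0^{\tau_n}M^{U'}_t\,\|F^{U'}-F^U\|^2\,dt .
\]
At time $\tau_n$, either both martingales equal $1$ and $\varphi=0$, or $M^{U'}=1/n$ and $|\varphi|\le(\log n)/n$. As $n\to\infty$, $\tau_n$ increases to the first zero of $M^{U'}$, or to $1$, and $M^{U'}$ stays at zero once it gets there. In the limit the integral thus extends to $[0,1]$. Since the $F$'s are adapted, $M^{U'}_t$ can be replaced by $\one_{U'}$. This proves \eqref{follmer}.

\medskip

\emph{Step 2.} Let $\rho_x=\PP[x\in K]$ and $F_x=F^{\{x\in K\}}$. Write $xy\in K$ when $xy$ is an edge of $K$, and define
\[
\alpha(x,v)=\EE\Big[\one_{x\in K}\int_0^1F_x(t,v)^2dt\Big],\qquad
\gamma(x,v)=\sum_{y:\,xy\in E}\EE\Big[\one_{xy\in K}\int_0^1\big(F_x(t,v)-F_y(t,v)\big)^2dt\Big].
\]
Both functions are diagonally invariant, by the uniqueness of $\Phi^U$. Taking for $U$ the whole space in \eqref{follmer}, we get
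\begin{equation}
\label{alpha}
\sum_v\alpha(x,v)=2\rho_x\log(1/\rho_x),
\end{equation}
with the value $0$ if $\rho_x=0$.

Next let $U'=\{xy\in K\}$ have probability $q>0$. We use $\|F_x-F_y\|^2\le2\|F_x-F^{U'}\|^2+2\|F_y-F^{U'}\|^2$ and \eqref{follmer}. The edge $xy$ then contributes to $\sum_v\gamma(x,v)$ at most $4q\log(\rho_x/q)+4q\log(\rho_y/q)$. Since $q\log(\rho/q)\le\rho/e$,
\begin{equation}
\label{gamma}
\sum_v\gamma(x,v)\le\frac4e\sum_{y:\,xy\in E}(\rho_x+\rho_y).
\end{equation}

\medskip

\emph{Step 3.} For $f\in\ell^2(K)$, the hypothesis applied to the level sets of $f^2$ and the Cauchy--Schwarz inequality give
\[
\eps\sum_{x\in K}f(x)^2\le\sum_{xy\in K}|f(x)^2-f(y)^2|\le\Big(\sum_{xy\in K}(f(x)-f(y))^2\Big)^{1/2}\Big(2\Delta\sum_{x\in K}f(x)^2\Big)^{1/2}.
\]
This is Cheeger's inequality, $\sum_{xy\in K}(f(x)-f(y))^2\ge\frac{\eps^2}{2\Delta}\sum_{x\in K}f(x)^2$.

By \eqref{mtp} and \eqref{alpha}, $\sum_x\alpha(x,v)<\infty$ for every $v$. So almost surely, for almost every $t$, the function $x\mapsto F_x(t,v)$ belongs to $\ell^2(K)$. Applying Cheeger's inequality to it and integrating,
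\[
\sum_x\gamma(x,v)\ge\frac{\eps^2}\Delta\sum_x\alpha(x,v).
\]
We average over $v$ with the weights $w_i$ and use \eqref{mtp} on both sides. Then we insert \eqref{alpha} and \eqref{gamma}, and apply \eqref{mtp} once more, to $f(x,y)=\rho_y\one_{xy\in E}$. The result is
\[
\frac{2\eps^2}\Delta\big\langle\rho\log(1/\rho)\big\rangle\le\frac{8\Delta}e\langle\rho\rangle .
\]
As $\langle\rho\rangle>0$, we conclude that $\log(1/\max_x\rho_x)\le4\Delta^2/(e\eps^2)\le2\Delta^2/\eps^2$. \qed

\medskip

\noindent{\bf Proof of Theorem \ref{thm:jump}.}
Suppose there is coexistence at $h>0$, and let $K$ be the core for $\La=V$ and $\eps=\eps(h)$. By the proof of Theorem \ref{thm:geo} and by Lemma \ref{lem:fiid}, it satisfies the hypotheses of Lemma \ref{lem:sparse}. Its components are infinite, so $\theta(x,h)\ge\PP_{V,h}[x\in K]$. Together with Lemma \ref{lem:crit} this gives \eqref{gap}.

By \eqref{mono}, $\theta(x,\cdot)$ is an infimum of continuous functions, hence upper semicontinuous. So is its maximum over the finitely many orbits. If $h_c>0$, then \eqref{gap} holds for all $h\in(0,h_c)$, and therefore
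\[
\max_x\theta(x,h_c)\ge\limsup_{h\uparrow h_c}\ \max_x\theta(x,h)\ge e^{-2\Delta^2/\eps(h_c)^2}>0 .
\]
By Lemma \ref{lem:crit} there is coexistence at $h_c$. \qed

\medskip

Theorems \ref{thm:hc}, \ref{thm:exp} and \ref{thm:jump} combine as follows.

\begin{corollary}
\label{cor:diagram}
Let $G$ be quasi-transitive and unimodular, $J>0$ and $h\ne0$. The following are equivalent: the DLR measure is unique; $|h|>h_c(J)$; the exponential bound \eqref{decay} holds. The set of such $(J,h)$ is open.
\end{corollary}

\section{Concluding remarks}
\label{sec:6}

Corollary \ref{cor:diagram} describes the phase diagram in a non zero field on every Cayley graph, up to the value of the locally Lipschitz function $h_c$. On quasi-transitive graphs which are not unimodular, our results decide every non zero field except $\pm h_c$. We expect coexistence there too, but have not proved it, and Lemma \ref{lem:sparse} is false in that generality. Take the grandparent graph of the $4$-regular tree, let each site choose two of its three children, and mark the sites independently with probability $\delta$. The sites reached from marked ones through chosen children form a factor of i.i.d.\ subgraph with density at most $3\delta$ and Cheeger constant at least $1$.

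Theorem \ref{thm:geo} has to be stated for all subgraphs at once, since an amenable Cayley graph, such as that of the lamplighter group, may contain a nonamenable tree. Finally, we do not know whether the Glauber dynamics is exponentially ergodic for all $|h|>h_c$. The usual derivation from \eqref{decay} on $\mathbb Z^d$ relies on the slow growth of the volume.

\end{document}
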